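\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\sA{\mathcal A}\def\sE{\mathcal E}\def\sF{\mathcal F}\def\sG{\mathcal G}
\def\sM{\mathcal M}\def\sO{\mathcal O}\def\sP{\mathcal P}
\def\A{\mathsf A}\def\D{\mathsf D}\def\ee{\mathsf e}
\def\Ec{\mathsf E_{\mathrm c}}\def\rc{r_{\mathrm c}}\def\cdil{C_{\mathrm{dil}}}
\def\b{\beta}\def\d{\delta}\def\eps{\varepsilon}\def\k{\kappa}\def\l{\lambda}
\def\s{\sigma}\def\th{\theta}\def\L{\Lambda}\def\Om{\Omega}\def\om{\omega}
\def\f{\mathrm f}\def\w{\mathrm w}\def\sm{\setminus}
\DeclareMathOperator{\Var}{Var}

\title{A simpler proof of the catalyst effect\\ in the dilute Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

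\begin{document}
\maketitle

\begin{abstract}
Run the Glauber dynamics of the dilute Ising model from the minus configuration in a weak positive field $h$. Bodineau, Graham and Wouts proved that rare cone-shaped cracks in the lattice shorten the time needed to reach the plus phase.

We give a simpler proof. All it needs to know about phase coexistence is that a strong enough field fills a Wulff shape with plus phase on average. The position of the interface is never estimated. The spatial mixing hypothesis of the original theorem is not needed, and the error improves from $\exp(-C_0/h)$ to $\exp(-c/h^2)$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Metastability in the Ising model}

Prepare the low temperature Ising model on $\ZZ^d$, $d\ge2$, with all spins minus, and switch on a weak field $h>0$. The system lingers in the minus phase until a large plus droplet appears and spreads. Aizenman and Lebowitz predicted that this takes time $\exp(\l/h^{d-1})$ \cite{AL}, and Schonmann confirmed the order of the exponent \cite{Sc}. In two dimensions Schonmann and Shlosman identified $\l$ as the energy of the critical Wulff droplet divided by $d+1$ \cite{SS}.

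Bodineau, Graham and Wouts carried the upper bound to all dimensions and to the dilute model, where they found that atypical patterns of deleted edges act as catalysts \cite{BGW}. Their proof localizes the interface in the Hausdorff sense, under several boundary conditions. From this they derive spatial mixing, under an extra hypothesis that they verify at low temperature, and three spectral gap bounds. They then follow a conditioned dynamics through space-time cones, which are joined by oriented percolation. We keep their catalysts but avoid all of these steps.

\subsection{The dilute Ising model}\label{sec:model}

Under $\QQ$ the couplings $J(e)$ are independent, equal to $1$ with probability $p\in(p_{\mathrm c},1)$ and to $0$ otherwise. Let $\mu^{J,h}$ be the Gibbs measure at inverse temperature $\b$ for the Hamiltonian
\[
-\tfrac12\sum_{e=\{x,y\}}J(e)\s(x)\s(y)-\tfrac h2\sum_x\s(x).
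\]
Let $\s^-_t$ and $\s^+_t$ be the heat-bath dynamics started from the two constant configurations, with expectation $\mathbb E_J$. A \emph{local observable} is a function of the spins in $[-1/h,1/h]^d$.

We assume throughout that $\b$ exceeds the slab percolation threshold $\hat\b_{\mathrm c}$. We also assume that $\b$ is not in the at most countable set $\mathcal N$ where the free and wired percolation probabilities differ \cite{W1}. Both probabilities then equal the spontaneous magnetization $m^*>0$.

Let $\tau$ be the quenched surface tension (Section~\ref{sec:tau}). Set
\begin{gather*}
W=\{x:x\cdot n\le\tau(n)\text{ for all unit vectors }n\},\qquad \k=\b m^*,\qquad \rc=(d-1)/\k,\\
\sA_\th=\{x:x_1\ge\|x\|_2\cos(\th/2)\},\qquad W_\th=W\cap\sA_\th,\qquad \Ec^\th=|W_\th|\,\rc^{d-1}.
\end{gather*}
The critical droplet in the cone $\sA_\th$ is $\rc W_\th$, and $\Ec^\th$ is its energy (Section~\ref{sec:fill}).

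For $\th<\pi$ let $r_\th$ be minimal such that $r_\th W_\th$ contains a translate of $1.01\,\rc W$. The \emph{wall} is the set of edges from $h^{-1}r_\th W_\th$ to the complement of $\sA_\th$. The probability that the whole wall is deleted is $\exp(-(D_\th+o(1))/h^{d-1})$, where
\[
D_\th=\log\frac1{1-p}\int_{\partial\sA_\th\cap r_\th W}\|n\|_1\,\mathrm d\mathcal H^{d-1}
\]
and $n$ is the unit normal. Put $\cdil=\th\max\{D_\th,(1+1/d)D_\th-\Ec^\th\}$. We check in Section~\ref{sec:end} that $\cdil=\mathrm O(\log\frac1{1-p})$, uniformly in $\th$.

\begin{theorem}\label{main}
For $\th\in(0,\pi)$ let
\[
\l_2^\th=\frac{\Ec^\th+\cdil\th^{-1}}{d+1}=\max\Big\{\frac{\Ec^\th+D_\th}{d+1},\frac{D_\th}d\Big\}.
\]
\begin{enumerate}
\item[(i)] For $\l>\l_2^\th$ there are $C,c>0$ such that for all $h>0$, with $\QQ$-probability at least $1-C\exp(-c/\sqrt h)$, every local observable $f$ satisfies
\[
\big|\mathbb E_Jf\big(\s^-_{\exp(\l/h^{d-1})}\big)-\mu^{J,h}(f)\big|\le C\|f\|_\infty\exp(-c/h^2).
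\]
\item[(ii)] Let $\l_2=\Ec^{2\pi}/(d+1)$, computed in the undiluted model. Then $\inf_\th\l_2^\th/\l_2\to0$ as $\b\to\infty$.
\end{enumerate}
\end{theorem}

This is the main theorem of \cite{BGW}. There it is stated for $\b$ above a threshold $\b_0\ge\hat\b_{\mathrm c}$ at which spatial mixing also holds, and with error $\exp(-C_0/h)$ for arbitrary $C_0$.

The constant $\cdil$ needs a comment. In \cite{BGW} it stands for the normalized cost $\th D_\th$ of the wall, and is evaluated only up to its order $\mathrm O(\log\frac1{1-p})$. Our value equals $\th D_\th$ when $D_\th\le d\Ec^\th$, and otherwise exceeds it by a factor of at most $1+1/d$. The correction enforces $d\l>D_\th$. If $d\l<D_\th$, there is typically no deleted wall within distance $\exp(\l/h^{d-1})$ of the origin, so the count of catalysts in \cite{BGW} tacitly requires this correction too.

\subsection{Heuristic}

The shape $rW_\th$ is in balance with the field $h\rc/r$. If we supply the missing field near the apex of the cone, a droplet grows with no barrier, and the cost of this change of measure is exactly $\Ec^\th$. We build the droplet one thin shell at a time. Each shell can afford a loss of $\exp(-o(h^{1-d}))$ in probability, so knowing the mean magnetization is enough.

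The same construction gives a weak Poincar\'e inequality in a Wulff shape of large radius $B/h$, with error $\exp(-cB^d/h^{d-1})$. This error is so small that a union bound lets us lead a single droplet along a path of exponential length.

After the plus phase has arrived, we look at a time when little entropy is being produced. At such a time large minus clusters are absent, because the field makes it profitable to flip them. Small clusters can be flipped quickly. The dynamics can therefore imitate the Swendsen--Wang algorithm, which mixes in polynomial time.

Many ingredients are borrowed. The catalysts and the space-time count come from \cite{BGW,SS}. Section~\ref{sec:L1} follows the $L_1$-theory of \cite{Bo,CP,W2}. Sweeps of overlapping blocks are classical \cite{Ma}. Chaining warm starts goes back to \cite{LS}, and weak Poincar\'e inequalities have recently been applied to Ising dynamics in \cite{GG,GS}; the second paper also moves clusters one spin at a time. For laws with small entropy production see \cite{LMRRW}. Lemma~\ref{wsm} is a quantitative form of a result of Ott \cite{Ott}, and the final recursion is due to Martinelli and Olivieri \cite{MO}.

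\subsection{Outline of the paper}

Section~\ref{sec:prop} collects standard tools. Section~\ref{sec:L1} proves our one statement about phase coexistence, Proposition~\ref{fill}. The corresponding estimates in \cite{BGW} are obtained by referring to the proofs in \cite{W2}; we write the argument out so that no result has to be adapted. Section~\ref{sec:grow} brings the plus phase to the origin. Section~\ref{sec:mix} treats the approach to equilibrium and proves Theorem~\ref{main}.

\subsection{Notation}

We write
\[
N=1/h,\qquad \ee(a)=\exp(aN^{d-1}).
\]
Constants $C,c>0$ do not depend on $h$ or $J$. By enlarging $C$ in Theorem~\ref{main} we may assume that $h$ is small. \emph{High probability} means $\QQ$-probability at least $1-C\exp(-c\sqrt N)$. This survives intersecting polynomially many translates of an event. A statement containing terms $o(1)$ means that for each $\eps>0$, with high probability, it holds with those terms bounded by $\eps$.

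Volume is denoted by $|\cdot|$ and cardinality by $\#$. We often use that an $n$-element set has at most $(en/k)^k$ subsets of size at most $k\le n$.

\section{Properties of the dilute Ising model}\label{sec:prop}

\subsection{The Ising measure and the random-cluster representation}

Let $\Om$ be $\RR^d$ or a cone $\sA_\th$ with $\th<\pi$. We work on the graph induced on $\Om\cap\ZZ^d$, so edges that leave the cone are absent. A \emph{region} is a bounded convex subset of $\Om$, or a difference of two such sets. A region $G$ is identified with the lattice set $NG\cap\ZZ^d$. We write $G\Subset G'$ if $G$ is at positive distance from $\Om\sm G'$.

A \emph{field} is a bounded, piecewise continuous function $g\ge0$. Let $\mu_G^{\zeta,g}$ be the Ising measure on $G$ with boundary condition $\zeta$ ($\f$ for free) and with magnetic field $hg(x/N)$ at $x$. We omit $g$ when $g=1$. A measure is \emph{Gibbs in $G$} if, for some field $g$, its conditional law in $G$ given the outside spins $\zeta$ is $\mu_G^{\zeta,g}$. Changing $k$ boundary spins changes probabilities by a factor of at most $e^{Ck}$.

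We extend every spin measure to edge configurations $\om$, keeping the same symbol. Given $\s$, each edge whose end spins agree is open, independently, with probability $1-e^{-\b J(e)}$. Under $\mu_G^{\zeta,g}$ a compatible pair $(\s,\om)$ has weight
\begin{equation}\label{weight}
(e^\b-1)^{\#\{\text{open edges}\}}\exp\Big(\frac{\b h}2\sum_xg(x/N)\s(x)\Big).
\end{equation}
In zero field $\om$ has the random-cluster law $\phi$, and clusters not attached to the boundary carry independent fair signs. Free and wired boundary conditions give $\phi^\f$ and $\phi^\w$. The FKG and Griffiths inequalities, and monotonicity in the field and the boundary condition, are used freely.

\subsection{The Glauber dynamics}

The dynamics is monotone. Setting some spins to minus, or holding them there, lowers the process. The law of $\s_t^-$ increases with $t$ and that of $\s_t^+$ decreases.

Write $\s^S$ for $\s$ flipped on $S$. In finite volume, with Gibbs measure $\mu$, the Dirichlet form $\sE(f)$ is comparable to $\sum_x\mu[(f(\s^{\{x\}})-f(\s))^2]$. Let $P_A$ denote conditional expectation given the spins outside $A$. We need three known facts.

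\begin{itemize}
\item[(D1)] The spectral gap in a finite set $A$ is at least $\exp(-C(\#A)^{(d-1)/d})$, for all $J$, all boundary conditions and all magnetic fields bounded by $1$ \cite{CMM,Ma}. So for each $\d>0$ there is $\eta>0$ such that $\#A\le\eta N^d$ implies
\[
\|f-P_Af\|_2^2\le\ee(\d)\,\sE(f).
\]
Moreover, running the dynamics in $A$ for time $\ee(2\d)$ resamples $A$, up to a total variation error that is doubly exponentially small in $N$.

\item[(D2)] For the dynamics in a finite set started from the minus configuration, suppressing updates according to a deterministic schedule makes the law stochastically smaller \cite{PW}.

\item[(D3)] Consider the Ising model at inverse temperature $\b$ on a graph with $n$ vertices, with unit couplings and arbitrary non-negative fields. The Swendsen--Wang chain resamples $\om$ given $\s$ and then $\s$ given $\om$. Its mixing time is at most $Cn^C$, with $C$ depending only on $\b$ \cite[Theorem 1.1]{FGW}; see also \cite{GJ}. Hence
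\[
\Var f\le Cn^C\,\mu[\Var(f\mid\om)].
\]
\end{itemize}

\subsection{Coarse graining}

We use the following estimate \cite[Proposition 2.2]{W1}. For $\eps>0$ and a cube of large side $K$,
\begin{equation}\label{dense}
\QQ\Big[\sup_\xi\phi^\xi\big(\text{no cluster in the cube has $(m^*-\eps)K^d$ sites}\big)\Big]\le e^{-cK^{d-1}},
\end{equation}
where $\xi$ ranges over random-cluster boundary conditions.

Partition $\ZZ^d$ into \emph{tiles} of side $\lfloor\log N\rfloor$. A site is \emph{long} if it is connected to the boundary of its tile. Let $s=\lceil8/m^*\rceil$ and $K\approx\sqrt N$, and group the tiles into \emph{cells} of side $K/s$. Each cell is the lowest corner of a \emph{block} of side $K$. For $\eps\le\eps_0=m^*/8$, a block is \emph{$\eps$-good} if
\begin{itemize}
\item[(a)] it contains a cluster of at least $(m^*-\eps)K^d$ sites, its \emph{dense cluster};
\item[(b)] it contains at most $(m^*+\eps)K^d$ long sites;
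\item[(c)] its other spins have sum at most $\eps K^d$ in absolute value.
\end{itemize}
In a good block all but $2\eps K^d$ of the long sites lie in the dense cluster. So the mean spin of the block is within $4\eps$ of $\pm m^*$, with the sign of that cluster. The dense clusters of the good blocks of two adjacent cells meet, because $m^*-\eps-1/s>2\eps$.

\begin{lemma}\label{cg}
Fix a region $G$, a bound on the field, and $a,\eps>0$.
\begin{enumerate}
\item[(i)] There is $C$ such that, with $\QQ$-probability $1-\ee(-a)$, under every measure that is Gibbs in $G$, the probability that more than $C(N/K)^{d-1}$ blocks in $G$ fail to be $\eps$-good is at most $\ee(-a)$.
\item[(ii)] In zero field, uniformly over random-cluster boundary conditions, all blocks in $G$ are $\eps$-good with probability $1-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that \eqref{dense} also holds for the event that a block is not $\eps$-good. For (b), dominate $\om$ by independent wired tiles. The averaged density of long sites in a wired tile tends to $m^*$, so Hoeffding's inequality applies. For (c), the clusters involved lie inside tiles and have independent fair signs, so it applies again. Markov's inequality now gives (ii).

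For disjoint blocks the suprema in \eqref{dense} multiply and are independent. Any $n$ blocks include $n/(2s)^d$ disjoint ones, and $K^{d-1}\gg\log N$. So under $\QQ\mu_G^{\f,0}$ at least $n$ blocks fail with probability at most $\exp(-cK^{d-1}n)$. A measure that is Gibbs in $G$ has density at most $\ee(C)$ with respect to $\mu_G^{\f,0}$. Take for $n$ a large multiple of $(N/K)^{d-1}$ and use Markov's inequality.
\end{proof}

Let $\sP\subset G$ be the union, rescaled by $1/N$, of the cells whose blocks lie in $G$, are $\eps_0$-good and have a plus dense cluster. For a field $w$ put
\[
Y_G(w)=\frac\b{2N^d}\sum_{x\in G}w(x/N)\big(\s(x)+m^*\big).
\]
Adding $w$ to the field tilts the measure by $\ee(Y_G(w))$. Apply Lemma~\ref{cg}(i) with $\eps_0$ and with a small $\eps$. Outside an \emph{exceptional} event of probability $\ee(-a)$, where $a$ is as large as we please, we obtain:
\begin{itemize}
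\item[(C1)] the perimeter of $\sP$ is at most a constant $C(a)$;
\item[(C2)] only $o(1)N^d$ long sites are minus in $\sP$ or plus outside $\sP$;
\item[(C3)] $Y_G(w)=\k\int_\sP w+o(1)$.
\end{itemize}
Since $Y_G(w)$ is bounded, every $\nu$ that is Gibbs in $G$ satisfies
\begin{equation}\label{moments}
\nu[\ee(Y_G(w))]\le\ee\big(\k\textstyle\int_Gw+o(1)\big),\qquad \nu[\ee(-Y_G(w))]\le\ee(o(1)).
\end{equation}

Say that such a $\nu$ \emph{fills} $G$ if the mean of $|G\sm\sP|$ is $o(1)$. By (C3) this says that the mean magnetization in $G$ is at least $m^*-o(1)$. The property passes to subregions and to stochastically larger Gibbs measures.

If $G$ is convex then $\mu_G^{+,g}$ fills $G$. Indeed, take a convex $G'\Supset G$. By Lemma~\ref{cg}(ii), under $\mu_{G'}^{\f,0}$ all dense clusters have the same sign with probability $1-o(1)$. Conditioned on non-negative magnetization in $G'\sm G$, this measure fills $G$ and is dominated there by $\mu_G^{+,g}$.

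\begin{lemma}\label{couple}
Let $U\Subset V$ be convex regions, and let $\nu$ and $\nu'$ fill $V\sm U$. There are a lattice set $U'$ with $U\subset U'\subset V$ and a coupling of $\nu$ and $\nu'$ in which the expected number of disagreements on the outer boundary of $U'$ is $o(1)N^{d-1}$.
\end{lemma}

\begin{proof}
On $V\sm U$ both measures are dominated by the one with plus boundary condition and the larger of the two fields. By (C3), all three have mean magnetization $m^*+o(1)$. Gluing two monotone couplings gives $o(1)N^d$ expected disagreements in $V\sm U$. The first $cN$ neighborhoods of $U$ in the graph distance have disjoint boundaries; take the best one.
\end{proof}

\section{$L_1$-theory}\label{sec:L1}

\subsection{Surface tension in a parallelepiped}\label{sec:tau}

A \emph{$\d$-box} $R$ has as base a $(d-1)$-dimensional cube of side $\ell$, and has height $2\d\ell$ in the normal direction $n$. On the lattice we round its center and side to integers. Let $\D_R$ be the event that no open path in $R$ joins the upper half of its boundary to the lower half.

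Wouts \cite[Section 1]{W2} proved that $-(\ell N)^{1-d}\log\phi_R^\w(\D_R)$ converges in $\QQ$-probability to a constant $\tau(n)\in(0,C_d\b]$. He also showed that $\tau\ge c\b$ for large $\b$, and that the homogeneous extension of $\tau$ is convex. Thus $\tau$ is the support function of $W$. We need the convergence to hold with high probability.

\begin{lemma}\label{conc}
$\phi_R^\w(\D_R)=\ee(-\tau(n)\ell^{d-1}+o(1))$.
\end{lemma}

\begin{proof}
Let $F=-\log\phi_R^\w(\D_R)$. Then $F=\log(Z^+/Z^\pm)$, where $Z^+$ and $Z^\pm$ are the partition functions of the zero-field measures $\mu^+$ and $\mu^\pm$ with plus and with mixed boundary spins. By bounded convergence, $N^{1-d}\QQ[F]\to\tau(n)\ell^{d-1}$.

Let $\Delta_e$ be the change in $F$ when $J(e)$ is switched, and let $\Sigma=\sum_e\Delta_e^2$. For $q\ge2$, \cite[Theorem 2]{BBLM} gives
\[
\|F-\QQ[F]\|_q\le C\sqrt{q\|\Sigma\|_{q/2}}.
\]
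Take $q=c\sqrt N$ with $c$ small. By Markov's inequality it suffices to show that $\|\Sigma\|_{q/2}\le CN^{2d-5/2}$. For $d\ge3$ this follows from $|\Delta_e|\le\b$.

Let $d=2$ and $e=\{x,y\}$. Switching $J(e)$ multiplies each partition function by an affine function of the mean of $\s(x)\s(y)$. So
\[
|\Delta_e|\le C\big(\mu^+[\s(x)\s(y)]-\mu^\pm[\s(x)\s(y)]\big),
\]
and the difference is non-negative by Griffiths' inequalities. Given the outermost circuit of constant spin around $e$, the $\mu^\pm$-mean of $\s(x)\s(y)$ is at least its $\mu^+$-mean. Hence $|\Delta_e|\le C\mu^\pm(\text{no such circuit})$.

A ring of good blocks around $e$ provides such a circuit. So there is one unless $e$ is within distance $CK$ of $\partial R$ or of a block that is not $\eps_0$-good. By Lemma~\ref{cg}(i), $\Sigma\le CNK\le CN^{3/2}$ with $\QQ$-probability $1-e^{-N}$. As $\Sigma\le CN^2$ always, the bound follows.
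\end{proof}

Let $R^\circ$ be concentric with $R$, with base side $(1-\d)\ell$ and half the height. Cut it into slices of unit lattice thickness perpendicular to $n$. Let $\A_R$ be the decreasing event that some $C_d\d^2(\ell N)^{d-1}$ sites, lying in two slices, meet every open path that crosses $R^\circ$ from top to bottom.

\begin{lemma}\label{local}
With high probability, $\phi_R^\f(\A_R)\le\ee(-(\tau(n)-C\d)\ell^{d-1})$, where $C$ does not depend on $R$ or $\d$.
\end{lemma}

\begin{proof}
Let $\D$ be the event that no open path crosses $R^\circ$ from top to bottom. Sum over the choices of sites in $\A_R$ and close the edges at those sites. By FKG,
\[
\phi_R^\f(\A_R)\le\ee(C\d\ell^{d-1})\,\phi_R^\f(\D).
\]
Closing the edges that cross the sides of $R^\circ$, or cross the mid-plane outside $R^\circ$, turns $\D$ into $\D_R$. So
\[
\phi_R^\w(\D)\le\ee(C\d\ell^{d-1})\,\phi_R^\w(\D_R).
\]
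By Lemma~\ref{conc} it remains to show that $\phi_R^\f(\D)\le\ee(o(1))\phi_R^\w(\D)$.

Choose a box $R'$ with $R^\circ\Subset R'\Subset R$. Let $\nu$ be $\mu_R^{\f,0}(\,\cdot\mid\D)$, conditioned further on non-negative magnetization in $R\sm R'$. The second condition has probability at least $1/2$, by symmetry. Then $\nu$ is Gibbs in $R'\sm R^\circ$, and it fills this shell by Lemma~\ref{cg}(ii) applied to $R\sm R^\circ$. The plus measure $\nu'$ corresponding to $\phi_R^\w$ also fills it.

Take $U'$ and the coupled boundary values $\xi,\xi'$ from Lemma~\ref{couple}, and put $u(\xi)=\mu_{U'}^{\xi,0}(\D)$. By Markov's inequality, each of the following has probability at least $3/4$:
\[
u(\xi)\ge\phi_R^\f(\D)/8,\qquad u(\xi')\le4\phi_R^\w(\D),\qquad \#\{\xi\ne\xi'\}=o(1)N^{d-1}.
\]
So all three hold for some pair, and for that pair $u(\xi)\le\ee(o(1))u(\xi')$.
\end{proof}

\subsection{Filling the Wulff shape in a cone}\label{sec:fill}

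Write $W_\Om=W\cap\Om$, and let $\|\cdot\|$ be the norm with unit ball $W$. For $U\subset\Om$ of finite perimeter, let $\sF(U)$ be the integral of $\tau$ over the part of the reduced boundary of $U$ that is interior to $\Om$.

For $\rho>0$ the vector field $v(x)=x/\max(\rho,\|x\|)$ takes values in $W$ and is tangent to $\partial\Om$. Put
\[
g_\rho=\k^{-1}\operatorname{div}v=
\begin{cases}d/(\k\rho),&\|x\|<\rho,\\ \rc/\|x\|,&\|x\|>\rho.\end{cases}
\]
By the divergence theorem,
\begin{equation}\label{calib}
\k\int_Ug_\rho\le\sF(U),\quad\text{with equality if $U=rW_\Om$ and $r\ge\rho$.}
\end{equation}
In particular the energy $\sF(rW_\th)-\k|rW_\th|$ equals $(dr^{d-1}-\k r^d)|W_\th|$. It attains its maximum $\Ec^\th$ at $r=\rc$.

\begin{proposition}\label{fill}
Let $V=rW_\Om$, $0<\rho\le r$ and $\eps>0$. If $g\ge(1+\eps)g_\rho$ on $V$, then $\mu_V^{\zeta,g}$ fills $V$, uniformly in $\zeta$. When $\Om=\RR^d$ the same holds after translating $V$ and $g_\rho$.
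\end{proposition}

\begin{proof}
By monotonicity take $\zeta=-$ and $g=(1+\eps)g_\rho$. Let $Y=Y_V(g_\rho)$ and $\Phi(t)=N^{1-d}\log\mu_V^{-,0}[\ee(tY)]$. We will show that
\[
\Phi(1+\eps)\ge\eps\sF(V)-o(1)\qquad\text{and}\qquad\Phi(1)\le o(1).
\]
Convexity and \eqref{calib} then give $\mu_V^{-,g}[Y]=\Phi'(1+\eps)\ge\k\int_Vg_\rho-o(1)$. Since $g_\rho$ is bounded below on $V$, (C3) finishes the proof.

\emph{Lower bound.} Take $r''<r'<r$ close to $r$, and a polytope $\Pi$ circumscribed about $r'W$ and interior to $rW$. Then
\[
\sF(\Pi\cap\Om)=d|\Pi\cap\Om|/r'\le(r/r')\sF(V).
\]
Cover all but a small area of $\partial\Pi\cap\Om$ by the mid-planes of small disjoint boxes $R_i$ in $V\sm r''W$. Let $\D$ be the event that every $\D_{R_i}$ occurs and that all edges outside the boxes and within a fixed lattice distance of $\partial\Pi$ are closed. By FKG and Lemma~\ref{conc}, $\D$ has probability at least $\ee(-\sF(V)-\d)$, with $\d$ as small as we wish.

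On $\D$ the region $r''W_\Om$ is cut off from the minus boundary. Given $\D$, Lemma~\ref{cg}(ii) shows that with probability at least $1/3$ all its blocks are good and plus. In that case $Y\ge\sF(V)-C(r-r'')-o(1)$. Now let $r''\to r$ and $\d\to0$.

\emph{Upper bound.} Let $V'=2V$ and $\A=\{Y_{V'\sm V}(1)\le\eps'\}$, with $\eps'>0$ chosen below. By Lemma~\ref{cg}(ii) and symmetry, $\mu_{V'}^{\f,0}(\A)\ge1/3$. Conditioned on $\A$, this measure dominates $\mu_V^{-,0}$ in $V$. So it suffices to bound $\mu_{V'}^{\f,0}[\ee(Y);\A]$. We may discard the exceptional event, with $a$ larger than $\max Y$. Then $|\sP\sm V|\le2\eps'/\k$, and $\sP\cap V$ lies in the $L_1$-compact family of sets $U\subset V$ with perimeter at most a fixed $C$.

Fix such a $U$ and $\d>0$. De Giorgi's structure theorem and the Vitali covering theorem (see \cite{Ce}) give finitely many disjoint $\d$-boxes $R_i$ in the interior of $V'$ such that
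\[
\sum_i\ell_i^{d-1}\le C,\qquad\sum_i\tau(n_i)\ell_i^{d-1}\ge\sF(U)-\d,
\]
and $U\cap R_i$ differs from the lower half of $R_i$ by volume at most $\d^3\ell_i^d$.

Suppose that $\sP$ is close enough to $U$. By (C2) there are at most $2\d^3(\ell_iN)^d$ long sites that are plus in the upper half of $R_i$ or minus in the lower half. In each half of $R_i^\circ$ choose the slice with the fewest such sites. An open crossing consists of long sites of one sign, so it meets one of these sites in one of the two slices. Thus every $\A_{R_i}$ occurs.

These events are decreasing and live in disjoint boxes. By Lemma~\ref{local} their intersection has probability at most
\[
\prod_i\phi^\f_{R_i}(\A_{R_i})\le\ee(-\sF(U)+C\d).
\]
On the other hand, (C3) and \eqref{calib} give $Y\le\sF(U)+\d$. So a neighborhood of $U$ contributes at most $\ee(C\d)$. Finitely many such neighborhoods cover the compact family, and they also cover the possible sets $\sP$ once $\eps'$ is small. Hence $\Phi(1)\le C\d$.
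\end{proof}

\section{Nucleation and growth}\label{sec:grow}

\subsection{Adding a shell}

Below, $\nu(\s_U)$ is the probability under $\nu$ of the restriction of $\s$ to $U$.

\begin{lemma}\label{shell}
Let $U_0\subset U\Subset V$ be convex regions, with $U_0$ possibly empty. Let $\pi$ be Gibbs in $V$ with field $g'$, and fill $V$. Let $g\ge g'$ be a field for which every $\mu_V^{\zeta,g}$ fills $V$. Put $I=\k\int_{V\sm U_0}(g-g')$. Then, uniformly in $\zeta$, with $\pi$-probability $1-o(1)$,
\[
\mu_V^{\zeta,g'}(\s_U\mid\s_{U_0})\ge\ee(-I-o(1))\,\pi(\s_U\mid\s_{U_0}).
\]
\end{lemma}

\begin{proof}
Let $\nu=\mu_V^{\zeta,g}$ and $w=g-g'$. Choose $V'$ with $U\Subset V'\subset V$ and $|V'\sm U|$ as small as we like. Lemma~\ref{couple} gives $U'\subset V'$ and coupled boundary values $\xi,\xi'$ for $\nu,\pi$. By \eqref{moments}, the density of $\mu_{U'}^{\xi,g}$ with respect to $\mu_{U'}^{\xi',g'}$ is at least
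\[
e^{-C\#\{\xi\ne\xi'\}}\,\ee\big(Y_U(w)-\k\textstyle\int_Uw-C|V'\sm U|-o(1)\big).
\]
Since $\pi$ fills $U$, we have $Y_U(w)=\k\int_Uw+o(1)$ with $\pi$-probability $1-o(1)$. Averaging over the coupling shows that $\nu\ge\ee(-o(1))\pi'$ on $U$, for some measure $\pi'\le\pi$ of mass $1-o(1)$.

By Markov's inequality, with $\pi$-probability $1-o(1)$ we have both $\pi'(\s_U)\ge\pi(\s_U)/2$ and $\nu(\s_{U_0})\le N\pi(\s_{U_0})$. Then
\[
\nu(\s_U\mid\s_{U_0})\ge\ee(-o(1))\,\pi(\s_U\mid\s_{U_0}).
\]
Finally, with $Y=Y_{V\sm U_0}(w)$, lowering the field from $g$ to $g'$ multiplies the left side by
\[
\nu[\ee(-Y)\mid\s_U]\,\big/\,\nu[\ee(-Y)\mid\s_{U_0}].
\]
The denominator is at most $\ee(o(1))$ by \eqref{moments}. The numerator is at least $\ee(-I-o(1))$ with $\pi$-probability $1-o(1)$, by (C3) in $U\sm U_0$ and in $V\sm U$.
\end{proof}

In this setting a \emph{step} of \emph{cost} $I$ resamples $V\sm U_0$ with field $g'$, keeping the spins in $U_0$ and using a deterministic configuration outside $V$. Consider a bounded number of steps with the same $\pi$, where the first $U_0$ is empty and each later $U_0$ lies in the preceding $U$. By induction, on the last $U$,
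\begin{equation}\label{sweep}
\text{the resulting law is at least }\ee\big(-\textstyle\sum I-o(1)\big)\,\pi',
\end{equation}
for some $\pi'\le\pi$ of mass $1-o(1)$.

\subsection{Mixing in a large Wulff shape}

Let $\Om=\RR^d$, $r_1=4d/\k$ and $B>r_1$. Put $\L=BW$ and $\mu=\mu_\L^-$. On $\L$ we have $g_B\le1/4$, so $\mu_\L^{-,1/2}$ fills $\L$ by Proposition~\ref{fill}. With $Y=Y_\L(1/2)$, Jensen's inequality gives
\[
\mu[\ee(-Y)]=1/\mu_\L^{-,1/2}[\ee(Y)]\le\ee(-\k|\L|/2+o(1)).
\]
By (C3), for fixed $t>0$,
\begin{equation}\label{tail}
\mu(|\L\sm\sP|\ge t)\le\ee(-\k t/2+o(1)).
\end{equation}

\begin{proposition}\label{wpi}
For $\d>0$ there is $c_\d>0$ such that for every large $B$, with high probability, all functions $f$ satisfy
\[
\Var_\mu f\le\ee(\d)\,\sE(f)+\ee(-c_\d B^d)\,\|f\|_\infty^2.
\]
\end{proposition}

\begin{proof}
Pack $n\ge cB^d$ disjoint translates $S_1,\dots,S_n$ of $r_1W$ into the interior of $\L$. Let $\rho>0$ be small, depending on $\d$ but not on $B$, and let $H=2d/(\k\rho)$. Let $\mu_j$ be the measure on $\L$ with minus boundary condition and with field $H$ on $S_j$ and $1$ elsewhere. Let $\sE_j$ be its Dirichlet form.

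We first bound the gap of $\mu_j$. The homothety from $\L$ to $S_j$ has its center in the interior of $S_j$. Let $V_r$ be the image of $\L$ under the homothety with that center and ratio $r/B$. For $\rho\le r\le B$ the field on $V_r$ is at least $2d/(\k r)$, so Proposition~\ref{fill} applies to $V_r$.

Choose a fine subdivision $\rho=t_0<\dots<t_m=B$, and resample in turn
\[
A_1=V_{t_1},\qquad A_k=V_{t_k}\sm V_{t_{k-2}}\quad(2\le k\le m).
\]
The first $m-1$ updates are steps of cost zero, with $\pi=\mu_j$ and $U=V_{t_{k-1}}$. The last update samples from $\mu_j$ given the spins in $V_{t_{m-2}}$. By \eqref{sweep}, the laws obtained from any two initial states overlap by at least $\gamma=\ee(-o(1))$.

So $P=P_{A_1}\cdots P_{A_m}$ contracts oscillations by the factor $1-\gamma$, and so does $P^*P$. Hence, for $f$ of mean zero in $L_2(\mu_j)$,
\[
\tfrac\gamma2\|f\|_2\le\|f-Pf\|_2\le\sum_k\|f-P_{A_k}f\|_2.
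\]
The sets $A_k$ have small volume, so (D1) gives $\Var_{\mu_j}f\le\ee(\d/8)\sE_j(f)$.

Next we compare $\mu_j$ with $\mu$. The density is proportional to $\ee(Z_j)$, where
\[
Z_j=Y_{S_j}(H-1)-\k(H-1)|S_j|.
\]
Outside the exceptional event, $Z_j=-\k(H-1)|S_j\sm\sP|+o(1)$. Since $\mu$ fills $\L$, the normalizing constant is $\ee(o(1))$. So the density is at least $\ee(-\d/4)$ on $\A_j=\{Z_j\ge-\d/8\}$, and at most $\ee(\d/8)$ off a set of $\mu_j$-measure $\ee(-a)$. For independent $\s,\s'$ with law $\mu$ it follows that
\[
\mathbb E\big[(f(\s)-f(\s'))^2;\ \s,\s'\in\A_j\big]\le C\ee(3\d/4)\,\sE(f)+\ee(\d-a)\|f\|_\infty^2.
\]
Sum over $j$, with $a$ large. If no $\A_j$ contains both $\s$ and $\s'$, then one of them lies outside at least half of the $\A_j$. That configuration is exceptional or has $|\L\sm\sP|\ge cn\d/H$. By \eqref{tail} this has probability at most $\ee(-2c_\d B^d)$.
\end{proof}

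Let the dynamics in $\L$ start with a density $f_0$ with respect to $\mu$. The density at time $t$ satisfies $\frac{\mathrm d}{\mathrm dt}\Var f_t=-2\sE(f_t)$. So Proposition~\ref{wpi} gives
\[
\Var f_t\le\|f_0\|_\infty^2\big(e^{-2t\ee(-\d)}+\ee(-c_\d B^d)\big).
\]
Hence for fixed $C$ and large $B$,
\begin{equation}\label{warm}
f_0\le\ee(CB^{d-1})\quad\Longrightarrow\quad\mu|f_{\ee(2\d)}-1|\le\ee(-c_\d B^d/4).
\end{equation}
For $z\in\ZZ^d$ write $\L_z$ for the lattice set $\L$ shifted by $z$. Write $\mu_z$ for $\mu^-_{\L_z}$, extended by minus spins outside $\L_z$.

\subsection{Droplet creation in a cone}

Let $\boxminus$ be the point mass at the minus configuration.

\begin{proposition}\label{nuc}
Fix $\d>0$ and $B$, and put $q=\ee(-\Ec^\th-\d)$. There are a region $G\subset\sA_\th$ and a site $z$ with $\L_z\subset G$ such that, given that the wall is deleted, the following holds with high probability. The dynamics in $G$, with minus initial and boundary conditions, dominates $q\nu+(1-q)\boxminus$ at time $\ee(\d)$, for some probability measure $\nu\le2\mu_z$. The site $z$ can be taken as deep in the cone as we wish.
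\end{proposition}

\begin{proof}
Let $G$ be a long truncated cone. Let $\pi=\mu_G^+$ on the graph of the cone; it fills $G$. Let $g'=1$ and $g=\max(1,(1+\eps)g_\rho)$, with $\rho$ small and $\eps\le1/200$. Then $g=1$ outside $(1+\eps)\rc W$, and by \eqref{calib}
\[
\k\int_{\sA_\th}(g-1)=(1+\eps)^d\,\Ec^\th.
\]
We describe a bounded sequence of steps, each with a shell $V\sm U_0$ of small volume and with minus spins outside $V$. Proposition~\ref{fill} verifies the hypothesis of Lemma~\ref{shell} each time.

First take $(U_0,U,V)=(rW_\th,r'W_\th,r''W_\th)$ with $r<r'<r''\le r_\th$. Start at $r=0$, and let each $r'$ be the next $r$. Choose $\eps$ and the overlaps $r''-r'$ so small that the total cost is below $\Ec^\th+\d/2$. Stop when $r'$ is so close to $r_\th$ that $U$ contains a set $y+1.006\,\rc W$ at positive distance from $\partial\sA_\th$.

From now on center $g$ at $y$ and take $(U_0,U,V)=y+(rW,r'W,r''W)$, with $r\ge1.005\,\rc$. These steps cost nothing. After a step from radius $1.005\,\rc$, the set $U$ contains a Wulff shape of that same radius shifted slightly in the direction $(1,0,\dots,0)$. We use it as the next $U_0$. In this way $y$ moves as deep into the cone as we wish. Finally, grow around $y$ until $U$ contains some $\L_z$.

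The wall is deleted, so every step uses only edges inside the cone. By (D2), monotonicity and (D1), the true dynamics dominates a process that carries out these steps within time $\ee(\d)$, up to a doubly exponentially small error. By \eqref{sweep}, the law of that process on $\L_z$ is at least $2q\pi'$, for some $\pi'\le\pi$ of mass $1/2$. A monotone coupling of $\pi$ with $\mu_z$ carries $2\pi'$ down to a probability measure $\nu\le2\mu_z$.
\end{proof}

\subsection{Growth on a rescaled lattice}

Say that $\nu$ dominates $\nu'$ \emph{up to} $\eps$ if $\nu(f)\ge\nu'(f)-\eps$ for all increasing $f$ with values in $[0,1]$. Let $Q_r(x)$ be the lattice cube of radius $r$ around $x$, and $Q_r=Q_r(0)$.

\begin{proposition}\label{invade}
Let $\l'>\l_2^\th$ and let $B$ be large. With high probability, for every $z\in Q_{N^6}$, the law of $\s^-_{\ee(\l')}$ dominates $\mu_z$ up to $\ee(-1)$.
\end{proposition}

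\begin{proof}
Fix $\l_0\in(\l_2^\th,\l')$ and a small $\d>0$, and put $M=\lceil\ee(\l_0)\rceil$.

Partition $\ZZ^d$ into cubes of side $\lfloor N\rfloor$. A cube is \emph{conductive} if the inequality of Proposition~\ref{wpi} holds in $\L_z$ for all its sites $z$. These events have high probability and finite range of dependence. So with high probability all cubes within distance $N^{d+6}$ of the origin are conductive. By a Peierls argument, also with high probability, every $*$-cluster of non-conductive cubes meeting $Q_{3M}$ has diameter at most $N^d$, counted in cubes.

Take a grid of spacing $N^{d+3}$ in $Q_M$, and translate the setting of Proposition~\ref{nuc} to each grid point. The point is a \emph{catalyst} if
\begin{itemize}
\item its wall is deleted and the conclusion of Proposition~\ref{nuc} holds;
\item all cubes meeting the segment from $z$ to $z+(N^{d+2},0,\dots,0)$ are conductive.
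\end{itemize}
For $z$ deep in the cone the second condition does not involve the wall. Grid points are therefore catalysts independently, with probability at least $\ee(-D_\th-\d)$. Since $d\l_0>D_\th$, with high probability there are at least $\ee(d\l_0-D_\th-2\d)$ catalysts.

The site $z$ of any catalyst is joined to any site of $Q_{N^6}$ by a lattice path of length at most $MN^C$ through conductive cubes. To see this, take a shortest path of cubes and go around each non-conductive $*$-cluster along its outer boundary, which is connected \cite{Ti}. No such cluster encloses an endpoint, because both endpoints lie on conductive paths of larger diameter.

Now fix $J$. Run the dynamics independently in the regions $G$ of the catalysts, with minus spins elsewhere, for $M$ rounds of length $\ee(\d)$. The bound $\nu\le2\mu_z$ is preserved by the dynamics in $\L_z$. So by Proposition~\ref{nuc} and induction, each catalyst ends up dominating
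\[
\big(1-(1-q)^M\big)\nu+(1-q)^M\boxminus
\]
for some $\nu\le2\mu_z$. The probability that every catalyst selects $\boxminus$ is at most
\[
\exp\big(-\ee((d+1)\l_0-D_\th-\Ec^\th-3\d)\big),
\]
which is doubly exponentially small.

It remains to lead a law $\nu\le2\mu_z$ along the path. By \eqref{warm}, running the dynamics in $\L_z$ for time $\ee(2\d)$ produces $\mu_z$, with error $\ee(-c_\d B^d/4)$. Let $z'$ be the next site, and set the spins outside $\L_{z'}$ to minus. The sets $\L_z$ and $\L_{z'}$ differ in at most $C(BN)^{d-1}$ sites, with $C$ independent of $B$. So the new law has density at most $\ee(CB^{d-1})$ with respect to $\mu_{z'}$, and \eqref{warm} applies again.

The total time is less than $\ee(\l')$. The total error from these moves is at most $MN^C\ee(-c_\d B^d/4)$, which is below $\ee(-2)$ for large $B$. Once reached, domination of the stationary law $\mu_z$ persists.
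\end{proof}

\section{Spatial and Markov chain mixing}\label{sec:mix}

\subsection{Spatial mixing in a field}

\begin{lemma}\label{wsm}
For every $J$ and $L\ge1$,
\[
\mu_{Q_L}^+[\s(0)]-\mu_{Q_L}^-[\s(0)]\le CL^d\exp(-ch^2L).
\]
\end{lemma}

\begin{proof}
Under $\mu^-_{Q_L}$ let $\sO$ be the set of sites of $Q_L$ connected to the outside, and let $n(r)$ be the mean of $\#(\sO\cap Q_r)$. For $r<L$, condition on the set $\sO'$ of sites connected to the outside without entering $Q_r$. Let $k$ be the number of edges between $\sO'$ and $Q_r$.

Close these edges and flip $S=\sO\sm\sO'$. This leaves $\sO'$ unchanged, and the original configuration is recovered from the list of edges that were open. By \eqref{weight}, the conditional mean of $e^{\b h\#S}$ is at most $\sum_j\binom kj(e^\b-1)^j=e^{\b k}$. Jensen's inequality gives $hn(r)\le n(r+1)-n(r)$. So $\sO$ meets $Q_{L/2}$ with probability at most $CL^d(1+h)^{-L/2}$.

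Given $\sO$, the remaining spins have free boundary conditions. By Griffiths' inequalities it now suffices to bound $\mu^+_{Q_{L/2}}[\s(0)]-\mu^\f_{Q_{L/2}}[\s(0)]$. Turn on the boundary term gradually. The derivative is a sum of $CL^{d-1}$ covariances of $\s(0)$ with boundary spins $\s(y)$, in a model whose fields are all at least $h$.

Take two independent random currents, with sources $\{0,y\}$ and $\varnothing$. By the switching lemma \cite{Ai}, the covariance is at most the probability that their sum does not connect $0$ to the ghost vertex. On that event the first current contains a lattice path from $0$ to $y$, and the second vanishes on the ghost edges along it. Given everything else, the ghost edges of the second current carry independent Poisson variables of prescribed parity. Each vanishes with probability at most $1/\cosh(\b h/2)$. So the covariance is at most $C\exp(-ch^2L)$.
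\end{proof}

\subsection{Absence of large minus clusters}

Fix $\l'\in(\l_2^\th,\l)$ and $\d\in(0,\l-\l')$. Consider two processes in $\Delta=Q_{N^6}$. One has minus boundary condition and starts from $\s^-_{\ee(\l')}$. The other has plus boundary condition and starts from the plus configuration. The argument is the same for both, and $\mu$ now denotes the corresponding Gibbs measure on $\Delta$.

The relative entropy with respect to $\mu$ starts below $C\#\Delta$. When the law is $\psi^2\mu$, with $\psi\ge0$, the entropy decreases at rate at least $4\sE(\psi)$. So at some time before $\ee(\d)$ the law $\nu=\psi^2\mu$ satisfies
\begin{equation}\label{slow}
\sE(\psi)\le N^C\ee(-\d).
\end{equation}
By Proposition~\ref{invade}, $\nu$ dominates $\mu_z$ up to $\ee(-1)$ whenever $\L_z\subset\Delta$. These are the only properties of $\nu$ that we use.

Call a quantity \emph{negligible} if it is $\mathrm O(N^{-k})$ for every $k$. Put $v_0=N\log^2N$. Below, $b_0$ is a large constant depending on $\d$, and $B$ is chosen after $b_0$.

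\begin{lemma}\label{flip}
Let $b_0\le b\le2\log^4N$, and let $Q$ be a cube of radius at most $2bN$ in the interior of $\Delta$. Suppose that on an event $\A$ we are given a set $S$, the trace on $Q$ of a union of minus clusters, such that
\begin{itemize}
\item $\#S\le N^d/b$;
\item at most $N^{d-1}/b$ open edges lead from $S$ out of $Q$;
\item at most $1+\#S/v_0$ of the clusters lie entirely in $Q$.
\end{itemize}
Then $\mu[(\psi(\s)-\psi(\s^S))^2;\A]\le\ee(-\d/2)$.
\end{lemma}

\begin{proof}
Choose $\eta$ so that (D1) gives the factor $\ee(\d/8)$ for cubes of side $\eta N$. Among the $\lfloor\eta N\rfloor$ diagonal shifts of a grid of that mesh, one cuts at most $CN^{d-1}/(\eta b)$ edges within $S$. Split $\A$ according to the shift, and fix one. The grid divides $Q$ into pieces $A_1,\dots,A_n$. Let $\s_j$ be $\s$ flipped on $S\cap(A_1\cup\dots\cup A_j)$.

Let $\om'$ be $\om$ with those edges at $S$ closed that cross the grid or leave $Q$. Then $(\s_j,\om')$ is compatible. By \eqref{weight} its weight is at least $\ee(-C/(\eta b))$ times that of $(\s,\om)$.

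We can recover $(\s,\om)$ from $(\s_j,\om')$, given the list of edges that were closed and one site from each cluster of $S$ lying in $Q$. The edges are chosen among $Cb^dN^{d-1}/\eta$ candidates, so there are at most $\ee(C(\log b)/(\eta b))$ choices for these data. For large $b_0$ the law of $\s_j$ on $\A$ is therefore at most $\ee(\d/8)\mu$.

The function $P_{A_j}\psi$ takes the same value at $\s_{j-1}$ and $\s_j$. By Cauchy--Schwarz, the contribution of our shift is at most
\[
4n\,\ee(\d/8)\sum_j\|\psi-P_{A_j}\psi\|_2^2\le4n^2\,\ee(\d/4)\,\sE(\psi).
\]
Sum over the shifts and use \eqref{slow}.
\end{proof}

Let $\sM$ be the union of the minus clusters with at least $v_0$ sites.

\begin{proposition}\label{nolarge}
With high probability, $\nu(x\in\sM)$ is negligible, uniformly for $x\in Q_{N^6/2}$.
\end{proposition}

\begin{proof}
Let $n_x(r)=\#(\sM\cap Q_r(x))$ and $v_b=\max(v_0,N^d\exp(-b^{1/3}))$. We claim that for $b_0\le b\le2\log^4N$ and $x\in Q_{3N^6/4}$ the event
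\begin{equation}\label{bad}
n_x(bN)\ge v_b\quad\text{and}\quad n_x(2bN)\le N^d/b
\end{equation}
has negligible $\nu$-probability.

On this event $\log n_x$ grows by at most $b^{1/3}$ between the radii $bN$ and $2bN$. So for some integer $r$ in this range, with $v=n_x(r)$,
\[
n_x(r+1)-n_x(r)\le k:=3b^{-2/3}hv.
\]
Fix $r$ and $v$, let $\A$ be the corresponding event, and let $S=\sM\cap Q_r(x)$. At most $k$ open edges lead from $S$ out of the cube. Closing them and flipping $S$ multiplies the weight by at least $e^{\b hv-\b k}$.

A preimage under this map is determined by those edges and one site in each of at most $v/v_0$ clusters. Since $v\ge v_b$, the logarithm of the number of preimages is at most
\[
k\log\frac{C(bN)^{d-1}}k+\frac{Cv\log N}{v_0}\le C\Big(b^{-1/3}+\frac1{\log N}\Big)hv.
\]
Hence $\mu[\psi(\s^S)^2;\A]\le e^{-\b hv/2}$, which is negligible because $hv\ge\log^2N$. By Lemma~\ref{flip}, $\nu(\A)=\mu[\psi(\s)^2;\A]$ is negligible too. Summing over $r$ and $v$ proves the claim.

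Now choose $B$ so large that $Q_{3b_0N}\subset\L$. By \eqref{tail} and (C2), the $\mu_x$-probability that $Q_{2b_0N}(x)$ contains more than $N^d/b_0$ long minus sites is negligible. The conditional probability of this event given $\s$ is a decreasing function of $\s$, so the same holds under $\nu$. All sites of $\sM$ are long. Thus, off an event of negligible probability, \eqref{bad} never occurs for $b=b_0,2b_0,4b_0,\dots$ in the stated range, and
\[
n_x(2bN)\le N^d/b
\]
holds for $b=b_0$ and all $x\in Q_{3N^6/4}$.

If this bound holds for $b$, the claim gives $n_x(bN)<v_b$. Covering by $5^d$ cubes, we get
\[
n_x(4bN)<5^dv_b\le N^d/(2b).
\]
This is the bound for $2b$, on a range of $x$ that has shrunk by $4bN$. Keep doubling until $b\ge\log^4N$. Then $n_x(bN)<v_b=v_0$ for all $x\in Q_{N^6/2}$. But $x\in\sM$ would imply $n_x(v_0)\ge v_0$.
\end{proof}

\subsection{Local equilibrium}

\begin{proposition}\label{loceq}
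With high probability, $|\nu[\s(x)]-\mu^{J,h}[\s(x)]|$ is negligible, uniformly for $x\in Q_{N^5}$.
\end{proposition}

\begin{proof}
Let $Q=Q_{2N^5}$. Let $G$ be $Q$ with the minus clusters that leave $Q$ removed. Let $\sG$ be generated by $G$ and the spins outside $G$. Given $\sG$, all edges from $G$ to minus sites outside $G$ are closed. So under $\mu$ the spins in $G$ form an Ising model with non-negative fields.

Given also the edges in $G$, its clusters have independent signs. Let $C_y$ be the cluster of $y$. Then (D3) and the Efron--Stein inequality give
\[
\mu[\Var(\psi\mid\sG)]\le N^C\sum_{y\in Q}\mu\big[(\psi(\s)-\psi(\s^{C_y}))^2;\ \s(y)=-1,\ C_y\subset Q\big].
\]
Clusters with fewer than $v_0$ sites contribute a negligible amount, by Lemma~\ref{flip} with $b=\log^2N$. For the others, bound the square by $\psi(\s)^2+\psi(\s^{C_y})^2$. The first term contributes at most $\nu(y\in\sM)$. The second contributes at most $e^{-\b hv_0}$, because flipping $C_y$ is injective and gains that much weight. By Proposition~\ref{nolarge}, $\mu[\Var(\psi\mid\sG)]$ is negligible.

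Write $\bar\psi$ and $\bar\s$ for the conditional $\mu$-means of $\psi$ and $\s(x)$ given $\sG$. Then
\[
|\nu[\s(x)]-\nu[\bar\s]|=\big|\mu[(\psi^2-\bar\psi^2)(\s(x)-\bar\s)]\big|\le4\|\psi-\bar\psi\|_2,
\]
which is negligible. Put $L=N^4$. Unless $\sM$ meets $Q$, the set $G$ contains $Q_{L+1}(x)$. In that case $\bar\s$ lies between $\mu^-_{Q_L(x)}[\s(x)]$ and $\mu^+_{Q_L(x)}[\s(x)]$. So does $\mu^{J,h}[\s(x)]$, and Lemma~\ref{wsm} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:end}

\begin{proof}[Proof of part (i)]
Couple $\s^-_t\le\s_t\le\s^+_t$, where $\s_t$ is stationary with law $\mu^{J,h}$. Let $u_r(t)$ be the maximum over $x\in Q_r$ of the probability that $\s_t^+(x)\ne\s_t^-(x)$. It is non-increasing in $t$. The two processes in $\Delta$ bound $\s^-$ from below and $\s^+$ from above. So by Proposition~\ref{loceq}, with high probability $u_{N^5}(t_0)$ is negligible at $t_0=\ee(\l')+\ee(\d)$.

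Let $L=N^4$ and $x\in Q_{r-L}$. We bound the probability of a disagreement at $x$ at time $2t$ in two cases.

Suppose first that $\s_t^+$ and $\s_t^-$ differ somewhere in $Q_L(x)$. A disagreement at time $2t$ forces one between the extreme processes restarted at time $t$, which are independent of the past. This case contributes at most $(3L)^du_r(t)^2$.

Otherwise both agree with $\s_t$ on $Q_L(x)$. They then stay between the two dynamics in $Q_L(x)$ that start from $\s_t$ and have minus and plus boundary conditions. The laws of those two dynamics stay between $\mu^-_{Q_L(x)}$ and $\mu^+_{Q_L(x)}$. By Lemma~\ref{wsm} this case contributes at most $e^{-cN^2}$. Thus
\[
u_{r-L}(2t)\le(3L)^du_r(t)^2+e^{-cN^2}.
\]
Start from $r=N^5$ and $t=t_0$, where $(3L)^du_r(t)\le1/8$. After $j=\lceil2\log_2N\rceil$ iterations we get $u_N(2^jt_0)\le e^{-cN^2}$. Since $2^jt_0\le\ee(\l)$, every local observable satisfies
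\[
|\mathbb E_Jf(\s^-_{\ee(\l)})-\mu^{J,h}(f)|\le2\|f\|_\infty(2N+1)^de^{-cN^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (ii), and the order of $\cdil$]
By convexity and lattice symmetry, $W$ lies between the $\ell_1$ and $\ell_\infty$ balls of radius $\tau(1,0,\dots,0)$. So $\rc W$ lies between two Euclidean balls with radii of the same order $t\le C_d/m^*$. A ball of radius $t$ fits into $\sA_\th$ at distance $C_dt/\th$ from the apex. Hence the wall has length at most $C_dt/\th$ and width at most $C_dt$, and
\[
\cdil\le2\th D_\th\le C_d(m^*)^{1-d}\log\frac1{1-p}.
\]
As $m^*$ increases with $p$ and $\b$, this is $\mathrm O(\log\frac1{1-p})$, uniformly in $\th$ and in large $\b$.

For large $\b$ we also have $\Ec^\th=\k|\rc W_\th|/(d-1)\le C\b\th^{d-1}$. Taking $\th=\b^{-1/d}$ gives $\l_2^\th\le C\b^{1/d}$. On the other hand $\tau\ge c\b$, with or without dilution, so $\l_2\ge c\b$.
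\end{proof}

\begin{thebibliography}{99}
\bibitem{Ai} M. Aizenman. Geometric analysis of $\varphi^4$ fields and Ising models. \emph{Comm. Math. Phys.} 86, 1982.
\bibitem{AL} M. Aizenman and J. L. Lebowitz. Metastability effects in bootstrap percolation. \emph{J. Phys. A} 21, 1988.
\bibitem{Bo} T. Bodineau. The Wulff construction in three and more dimensions. \emph{Comm. Math. Phys.} 207, 1999.
\bibitem{BGW} T. Bodineau, B. Graham and M. Wouts. Metastability in the dilute Ising model. arXiv:1109.0449, 2011.
\bibitem{BBLM} S. Boucheron, O. Bousquet, G. Lugosi and P. Massart. Moment inequalities for functions of independent random variables. \emph{Ann. Probab.} 33, 2005.
\bibitem{Ce} R. Cerf. \emph{The Wulff Crystal in Ising and Percolation Models}. Lecture Notes in Math. 1878, 2006.
\bibitem{CP} R. Cerf and \'A. Pisztora. On the Wulff crystal in the Ising model. \emph{Ann. Probab.} 28, 2000.
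\bibitem{CMM} F. Cesi, C. Maes and F. Martinelli. Relaxation of disordered magnets in the Griffiths' regime. \emph{Comm. Math. Phys.} 188, 1997.
\bibitem{FGW} W. Feng, H. Guo and J. Wang. Swendsen--Wang dynamics for the ferromagnetic Ising model with external fields. \emph{Inform. and Comput.} 294, 2023.
\bibitem{GS} A. Galanis and D. \v Stefankovi\v c. Low-temperature sampling via equilibrium disagreements. arXiv:2611.08416, 2026.
\bibitem{GG} S. Ganguly and R. Gheissari. Polynomial mixing for 2D Ising with plus boundary conditions. arXiv:2611.31180, 2026.
\bibitem{GJ} H. Guo and M. Jerrum. Random cluster dynamics for the Ising model is rapidly mixing. \emph{Ann. Appl. Probab.} 28, 2018.
\bibitem{LMRRW} K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman and D. X. Wu. Locally stationary distributions: a framework for analyzing slow-mixing Markov chains. arXiv:2405.20849, 2024.
\bibitem{LS} L. Lov\'asz and M. Simonovits. Random walks in a convex body and an improved volume algorithm. \emph{Random Structures Algorithms} 4, 1993.
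\bibitem{Ma} F. Martinelli. Lectures on Glauber dynamics for discrete spin models. Lecture Notes in Math. 1717, 1999.
\bibitem{MO} F. Martinelli and E. Olivieri. Approach to equilibrium of Glauber dynamics in the one phase region I. \emph{Comm. Math. Phys.} 161, 1994.
\bibitem{Ott} S. Ott. Weak mixing and analyticity of the pressure in the Ising model. \emph{Comm. Math. Phys.} 377, 2020.
\bibitem{PW} Y. Peres and P. Winkler. Can extra updates delay mixing? \emph{Comm. Math. Phys.} 323, 2013.
\bibitem{Sc} R. H. Schonmann. Slow droplet-driven relaxation of stochastic Ising models in the vicinity of the phase coexistence region. \emph{Comm. Math. Phys.} 161, 1994.
\bibitem{SS} R. H. Schonmann and S. B. Shlosman. Wulff droplets and the metastable relaxation of kinetic Ising models. \emph{Comm. Math. Phys.} 194, 1998.
\bibitem{Ti} \'A. Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141, 2013.
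\bibitem{W1} M. Wouts. A coarse graining for the Fortuin--Kasteleyn measure in random media. \emph{Stochastic Process. Appl.} 118, 2008.
\bibitem{W2} M. Wouts. Surface tension in the dilute Ising model. The Wulff construction. \emph{Comm. Math. Phys.} 289, 2009.
\end{thebibliography}

\end{document}
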